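\documentclass[oneside,a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\bar{\mathcal{X}}}
\newcommand{\bP}{\bar{P}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dtv}{d_{TV}}
\DeclareMathOperator{\Tr}{Trace}
\newcommand{\minor}[1]{{\det}_{#1}}

\begin{document}

\title[Random forests and intertwining: short proofs]{Short proofs for the random forest solutions\\ of intertwining equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Avena, Castell, Gaudilli\`ere and M\'elot used random spanning forests to construct approximate and exact solutions of intertwining equations for reversible Markov kernels. We give short proofs of their three main theorems, with the same constants. The bound on the squeezing follows from the matrix-forest theorem and the submultiplicativity of volumes, and comes out in a stronger, unconditioned form. The bounds on the total variation errors follow by comparing forests that differ by the position of their roots or by one edge. The argument needs no theory of determinantal processes, no return time formula and no coupling of two forests.
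\end{abstract}

\maketitle

\section{Main results, earlier work and heuristics}

The purpose of this note is to simplify the proofs of the three main theorems of~\cite{ACGM}. These theorems explain how a random spanning forest reduces a reversible Markov chain to a chain with fewer states, at a controlled cost. They were motivated by the multiresolution analysis of signals on graphs and by metastability in finite systems. We prove all three in full. Besides linear algebra, the proofs rely on two classical facts about spanning forests, which are stated in Section~\ref{forests}. They use no result of~\cite{ACGM}.

\subsection{Intertwining equations}
Consider a Markov process on a finite set $\cX$, with one-step kernel $P$ and resolvent kernels $K_{q'}$, $q'>0$. The equations in question are
\begin{equation}\label{inter}
\Lambda P=\bP\Lambda \qquad\text{and}\qquad \Lambda K_{q'}=\bP\Lambda .
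\end{equation}
The unknowns are a stochastic matrix $\bP$ on a smaller set $\bX$ and a matrix $\Lambda$ whose rows $\nu_{\bx}$, $\bx\in\bX$, are probability measures on $\cX$. A solution is useful when these measures overlap little.

Such relations go back to Rogers and Pitman~\cite{RP} and, for the convergence of Markov chains, to Diaconis and Fill~\cite{DF}. The forest constructions considered here were introduced by Avena, Castell, Gaudilli\`ere and M\'elot in~\cite{ACGM}, building on~\cite{AG}. The same authors derived a wavelet algorithm from them in~\cite{wavelets} and reviewed the subject in~\cite{survey}. We know of no proofs of the three theorems other than the original ones.

\subsubsection*{Structure of the paper}
Sections~\ref{notation} to~\ref{forests} contain the definitions. The theorems are stated in Section~\ref{results}, with the numbers they have in the February 2017 version of~\cite{ACGM}. Section~\ref{ideas} describes the ideas of the proofs and where they come from. Two preliminary lemmas are proved in Section~\ref{prelim}, and each remaining section proves one theorem.

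\subsection{Generator, kernels and minors}\label{notation}
Let $|\cX|=n\ge2$, and let $X$ be an irreducible Markov process on $\cX$ with generator
\[
\cL f(x)=\sum_{y}w(x,y)\bigl(f(y)-f(x)\bigr),
\]
where $w\ge0$ and $w(x,x)=0$. Its law when started from $x$ is $P_x$. We assume reversibility with respect to a probability measure $\mu$:
\[
c(x,y):=\mu(x)w(x,y)=c(y,x).
\]
Then $-\cL$ is self-adjoint for $\langle f,g\rangle=\sum_x\mu(x)f(x)g(x)$, with eigenvalues $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}$. We write $\|f\|_1=\sum_x\mu(x)|f(x)|$ and $\mu_A=\mu(\cdot\,|A)$.

Set $\alpha=\max_x\sum_yw(x,y)$ and $P=\Id+\cL/\alpha$. The process $X$ makes a step of $P$ at each time $\tau_1<\tau_2<\cdots$ of a Poisson process of rate $\alpha$. For $R\subset\cX$ put
\[
H_R=\inf\{s\ge0:X(s)\in R\},\qquad H_R^+=\inf\{s\ge\tau_1:X(s)\in R\}.
\]
The kernel of $X$ observed at an independent exponential time of parameter $q$ is $K_q=q(q\,\Id-\cL)^{-1}$. Given $q,q'>0$, the eigenvalues of $K_q$ and $K_{q'}$ are
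\[
p_j=\frac{q}{q+\lambda_j},\qquad p'_j=\frac{q'}{q'+\lambda_j},\qquad 0\le j<n.
\]
The total variation distance between two probability measures is
\[
\dtv(\nu,\nu')=\frac12\sum_x|\nu(x)-\nu'(x)|=\max_{0\le f\le1}|\nu f-\nu'f| .
\]
Finally, $\minor{B}(M)$ is the principal minor of a matrix $M$ on $B\subset\cX$, with $\minor{\emptyset}(M)=1$. Expanding the determinant row by row gives
\begin{equation}\label{minors}
\sum_{B\subset\cX}\minor{B}(M)=\det(\Id+M).
\end{equation}

\subsection{Squeezing}
The overlap of the rows of $\Lambda$ is measured in~\cite{ACGM} through their Gram matrix $\Gamma$ and their \emph{squeezing} $\cS(\Lambda)$:
\[
\Gamma(\bx,\by)=\sum_{z\in\cX}\frac{\nu_{\bx}(z)\,\nu_{\by}(z)}{\mu(z)},
\qquad
\cS(\Lambda)=\sqrt{\Tr(\Gamma^{-1})}.
\]
By convention $\cS(\Lambda)=+\infty$ when the rows are linearly dependent.

\subsection{Random forests}\label{forests}
A \emph{forest} $\phi$ is a set of oriented edges $e=(x,y)$ with $w(e)>0$ that contains no cycle and has at most one edge leaving each point of $\cX$. The points with no outgoing edge are the \emph{roots}, and they form the set $\rho(\phi)$. Under $\PP_q$, the random forest $\Phi$ has the law
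\[
\PP_q[\Phi=\phi]=\frac{q^{|\rho(\phi)|}}{Z(q)}\prod_{e\in\phi}w(e),
\]
where $Z(q)$ is a normalizing constant. Its trees form a partition $\cA(\Phi)$ of $\cX$. We denote by $A(x)$ the block containing $x$, by $\rho_x$ the root of this block, and by $\gamma_x$ the oriented path from $x$ to $\rho_x$ in $\Phi$. The number of edges of this path is $|\gamma_x|$.

The first classical fact is the matrix-forest theorem~\cite{Ki,Ch}.

\begin{prop}\label{kirchhoff}
For every $R\subset\cX$,
\[
\sum_{\phi:\,\rho(\phi)=R}\ \prod_{e\in\phi}w(e)=\minor{\cX\setminus R}(-\cL).
\]
\end{prop}

\noindent By \eqref{minors} this gives $Z(q)=q^n\det(\Id-\cL/q)$, and therefore
\begin{equation}\label{rootlaw}
\PP_q[\rho(\Phi)=R]=\det(K_q)\,\minor{\cX\setminus R}(-\cL/q).
\end{equation}

The second fact is read off the first step of Wilson's algorithm~\cite{Wi} (see also~\cite{AG}). The path $\gamma_y$ is the loop erasure of $X$ started from $y$ and stopped at an exponential time of parameter $q$. If the root set is prescribed to be $R$, the process is stopped at $H_R$ instead. We only need the endpoint of this path.

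\begin{prop}\label{wilson}
For all $x,y\in\cX$ and every non-empty $R\subset\cX$,
\[
\PP_q[\rho_y=x]=K_q(y,x),\qquad
\PP_q[\rho_y=x\mid\rho(\Phi)=R]=P_y[X(H_R)=x].
\]
\end{prop}

\noindent In particular, $\E_q|\rho(\Phi)|=\Tr K_q=\sum_{j<n}p_j$.

\subsection{Main results}\label{results}
In the three constructions below, $\Phi$ is sampled under $\PP_q$ and $\bX=\rho(\Phi)$.

\subsubsection{Approximate solutions of $\Lambda P=\bP\Lambda$}
For $\bx,\by\in\bX$ take
\[
\nu_{\bx}=K_{q'}(\bx,\cdot),\qquad \bP(\bx,\by)=P_{\bx}\bigl[X(H^+_{\bX})=\by\bigr].
\]
Define also
\[
S_n=\sum_{j=1}^{n-1}p_j'^{\,2}(1-p_j)^2,\qquad
T_n=\sum_{j=1}^{n-1}\frac{p_j^2}{p_j'^{\,2}},\qquad
V_n=\sum_{j=1}^{n-1}p_j(1-p_j).
\]

\begin{theo}\label{first}
For every $m\in\{1,\dots,n\}$,
\begin{align}
\E_q\Bigl[\sum_{\bx\in\bX}\dtv\bigl(\Lambda P(\bx,\cdot),\bP\Lambda(\bx,\cdot)\bigr)\Bigm| |\bX|=m\Bigr]&\le\frac{q'(n-m)}{\alpha},\label{tvm}\\
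\E_q\Bigl[\sum_{\bx\in\bX}\dtv\bigl(\Lambda P(\bx,\cdot),\bP\Lambda(\bx,\cdot)\bigr)\Bigr]&\le\frac{q'}{\alpha}\sum_{j=1}^{n-1}\frac{\lambda_j}{q+\lambda_j}.\label{tv}
\end{align}
Moreover, for every $t>0$,
\begin{equation}\label{sq}
\E_q[\cS(\Lambda)]\le\sqrt{1+t}\;\exp\Bigl(\frac{tS_n}{2}+\frac{T_n}{2t}-V_n\Bigr).
\end{equation}
In particular,
\begin{equation}\label{sqm}
\E_q\bigl[\cS(\Lambda)\bigm||\bX|=m\bigr]\le
\frac{\min\Bigl\{\sqrt{1+\sqrt{T_n/S_n}}\;e^{\sqrt{S_nT_n}-V_n}\,;\ \sqrt{1+T_n}\;e^{\frac{1+S_nT_n}{2}-V_n}\Bigr\}}{\PP_q[|\bX|=m]}.
\end{equation}
\end{theo}
\noindent\emph{Proof:} See Section~\ref{proof1}.

\smallskip\noindent\emph{Comment:}
The statement in~\cite{ACGM} consists of \eqref{tvm}, \eqref{tv} and \eqref{sqm}. There, the right-hand side of \eqref{sq} is shown to bound each of the $n$ quantities $\E_q[\cS(\Lambda)\mathbf 1_{\{|\bX|=m\}}]$. Inequality \eqref{sq} says that it bounds their sum.

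\subsubsection{Approximate solutions of $\Lambda K_{q'}=\bP\Lambda$}
Now take measures with disjoint supports:
\[
\nu_{\bx}=\mu_{A(\bx)},\qquad \bP(\bx,\by)=(\nu_{\bx}K_{q'})\bigl(A(\by)\bigr).
\]

\begin{theo}\label{second}
For $p\ge1$ and $1/p+1/p^*=1$,
\[
\E_q\Bigl[\sum_{\bx\in\bX}\dtv\bigl(\Lambda K_{q'}(\bx,\cdot),\bP\Lambda(\bx,\cdot)\bigr)\Bigr]
\le\bigl(\E_q|\rho(\Phi)|\bigr)^{1/p}\Bigl(\frac{q'}{q}\sum_{x\in\cX}\E_{q'}|\gamma_x|\Bigr)^{1/p^*}.
\]
\end{theo}
\noindent\emph{Proof:} See Section~\ref{proof2}.

\smallskip\noindent\emph{Comment:}
Only the case $p^*=1$ needs an argument. The case $p=1$ is trivial, and the other bounds are geometric means of these two.

\subsubsection{Exact solutions of $\Lambda K_{q'}=\bP\Lambda$}
With $m=|\bX|$, take
\[
\nu_{\bx}=\mu_{A(\bx)}MW_m,\qquad MW_m=\prod_{j=m}^{n-1}\Bigl(\Id+\frac{\cL}{\lambda_j}\Bigr).
\]
Micchelli and Willoughby~\cite{MW} proved that $MW_m$ has non-negative entries. As in~\cite{ACGM}, their theorem serves only to ensure that the $\nu_{\bx}$ are probability measures.

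\begin{theo}\label{third}
Suppose that $\cS(\Lambda)<\infty$. Then, for all sufficiently small $q'$, each $\nu_{\bx}K_{q'}$ is a convex combination of the $\nu_{\by}$, $\by\in\bX$.
\end{theo}
\noindent\emph{Proof:} See Section~\ref{proof3}.

\subsection{Heuristics and comparison with the earlier proofs}\label{ideas}

\subsubsection{Squeezing}
The guiding heuristic of~\cite{ACGM} is that a set $R$ is unlikely to be the root set when the measures $K_{q'}(x,\cdot)$, $x\in R$, span a small volume. The proof given there treats the roots as a determinantal process and writes it as a mixture of projection processes. It then expands the volumes over eigenvectors by the Cauchy--Binet formula, and estimates coefficients of two polynomials for each $m$.

We replace all of this by inequality \eqref{key}, which expresses the heuristic directly. It holds because $\PP_q[\rho(\Phi)=R]$ is proportional to the determinant of a matrix having these measures among its rows. Up to a scaling of its rows, this matrix is the analysis operator of~\cite{wavelets}. We keep from~\cite{ACGM} the use of Cramer's rule and of the Cauchy--Schwarz inequality, and the final sum of squares with its free parameter $t$. The summation \eqref{sum} is of a kind familiar in volume sampling~\cite{AB}.

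\subsubsection{Total variation errors}
For \eqref{tvm}, the argument of~\cite{ACGM} bounds the error by a mean return time, whose average is quoted from~\cite{AG}. We reach an equivalent bound by one summation by parts, and we average it by moving the roots inside their trees.

The original proof of Theorem~\ref{second} builds two forests together by three runs of Wilson's algorithm. It decomposes a trajectory into excursions from a loop-erased path, and then resums over forests after reversing a path and adding an edge. We keep its first step, a reduction to point masses, and then separate the roles of $q$ and $q'$. Averaging a function over the trees changes it by at most $2/q$ times the $\ell_1$ norm of its gradient. For the density of $K_{q'}(x,\cdot)$, this norm is at most $q'\,\E_{q'}|\gamma_x|$. Both facts come from the single identity \eqref{graft}, summed once over points and once over edges. That identity is the bijection behind Kirchhoff's formula for electrical currents~\cite{Ki}. The averaging operator was studied in $\ell_2$ in~\cite{PABT}.

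For Theorem~\ref{third} we use the dimension count of~\cite{ACGM} and remove the appeal to Theorem~\ref{second}.

\section{Preliminary results}\label{prelim}

\subsection{Moving a root and adding an edge}
The first assertion below is known~\cite{AG}. We include its proof.

\begin{lem}\label{move}
For all $x,y,z\in\cX$,
\begin{align}
\PP_q[\rho_y=x\mid\cA(\Phi)]&=\mu_{A(y)}(x),\label{reroot}\\
c(y,z)\,\PP_q[\rho_y=x,\ \rho_z\ne x]&=q\,\mu(x)\,\PP_q[(y,z)\in\gamma_x].\label{graft}
\end{align}
\end{lem}

\begin{proof}
Exactly one edge leaves each point that is not a root. After multiplication by the constant $\prod_{v\in\cX}\mu(v)$, the weight of a forest $\phi$ thus becomes
\[
\prod_{e\in\phi}c(e)\prod_{r\in\rho(\phi)}q\,\mu(r).
\]
Since $c$ is symmetric, we may view $\phi$ as an unoriented forest with one marked root in each tree. Given the unoriented forest, each root is chosen in its tree with probability proportional to $\mu$. This proves \eqref{reroot}.

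For \eqref{graft} we may assume $c(y,z)>0$, as both sides vanish otherwise. Take a forest with $\rho_y=x$ and $\rho_z\neq x$. Add the edge $\{y,z\}$ and remove $x$ from the set of roots. In the new forest, the path from $x$ to its root crosses this edge from $y$ to $z$. Deleting the edge and making $x$ a root again is the inverse operation. We thus have a bijection between the two events in \eqref{graft}, and it multiplies weights by $c(y,z)/(q\mu(x))$.
\end{proof}

\subsection{Volumes}

\begin{lem}\label{volume}
Let $U$ and $W$ be self-adjoint for $\langle\cdot,\cdot\rangle$ and let $R\subset\cX$. Let $N$ be the matrix whose row $x$ is that of $U$ for $x\in R$, and that of $W$ for $x\notin R$. Then the principal minors of $U^2$ and $W^2$ are non-negative, and
\[
(\det N)^2\le\minor{R}(U^2)\,\minor{\cX\setminus R}(W^2).
\]
\end{lem}

\begin{proof}
Conjugate $U$, $W$ and $N$ by the diagonal matrix with entries $\sqrt{\mu(x)}$. This preserves the determinants in the statement and makes $U$ and $W$ symmetric. The principal minors of $U^2$ and $W^2$ are then Gram determinants of rows of $U$ and $W$, that is, squared volumes. The volume spanned by all the rows of $N$ is at most the product of the volumes spanned by its two groups of rows (Fischer's inequality~\cite[Section~7.8]{HJ}).
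\end{proof}

\section{Proof of Theorem~\ref{first}}\label{proof1}

\subsection{Total variation estimates}
Fix the root set $\bX=R$. For $\bx\in R$ let $h_{\bx}(y)=P_y[X(H_R)=\bx]$. This function agrees with the indicator of $\bx$ on $R$, and $\cL h_{\bx}=0$ outside $R$. The Markov property at $\tau_1$ gives $\bP(\bx,\by)=Ph_{\by}(\bx)$.

Given $f:\cX\to[0,1]$, set
\[
g=K_{q'}f,\qquad u=\sum_{\by\in R}g(\by)\,h_{\by}-g .
\]
Then $u=0$ on $R$. Outside $R$ we have $\cL u=-\cL g=q'(f-g)$, so that $|\cL u|\le q'$ there. Since $P$ commutes with $K_{q'}$,
\[
(\bP\Lambda-\Lambda P)f(\bx)=Pu(\bx)=\frac1\alpha\,\cL u(\bx).
\]
The product $u\,\cL h_{\bx}$ vanishes everywhere, hence
\[
0=\langle\cL h_{\bx},u\rangle=\langle h_{\bx},\cL u\rangle=\mu(\bx)\,\cL u(\bx)+\sum_{y\notin R}\mu(y)\,h_{\bx}(y)\,\cL u(y).
\]
Maximizing over $f$, summing over $\bx$ and using Proposition~\ref{wilson}, we obtain
\begin{align*}
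\sum_{\bx\in R}\dtv\bigl(\Lambda P(\bx,\cdot),\bP\Lambda(\bx,\cdot)\bigr)
&\le\frac{q'}{\alpha}\sum_{\bx\in R}\sum_{y\notin R}\frac{\mu(y)}{\mu(\bx)}\,h_{\bx}(y)\\
&=\frac{q'}{\alpha}\Bigl(\E_q[Y\mid\rho(\Phi)=R]-|R|\Bigr),
\end{align*}
where $Y=\sum_{y\in\cX}\mu(y)/\mu(\rho_y)$. By \eqref{reroot},
\[
\E_q[Y\mid\cA(\Phi)]=\sum_{y\in\cX}\mu(y)\,\frac{|A(y)|}{\mu(A(y))}=\sum_{A\in\cA(\Phi)}|A|=n.
\]
The event $\{|\bX|=m\}$ is determined by $\rho(\Phi)$, and also by $\cA(\Phi)$, so these two displays give \eqref{tvm}. Averaging over $m$ gives \eqref{tv}, because $\E_q[n-|\bX|]=\sum_j(1-p_j)$.

\subsection{Squeezing estimates}
Fix $t>0$ and set
\[
U=\sqrt t\,K_{q'},\qquad W=(-\cL/q)\,U .
\]
Both matrices are functions of $\cL$. Their eigenvalues are $u_j=\sqrt t\,p_j'>0$ and $u_j(1-p_j)/p_j$ respectively.

Let $R\subset\cX$ be non-empty. The matrix $N$ of Lemma~\ref{volume} equals $MU$, where $M$ has the rows of $\Id$ on $R$ and those of $-\cL/q$ outside $R$. As $\det M=\minor{\cX\setminus R}(-\cL/q)$, formula \eqref{rootlaw} and Lemma~\ref{volume} yield
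\begin{equation}\label{key}
\PP_q[\bX=R]=\frac{\det K_q}{\det U}\,\det N
\le\frac{\det K_q}{\det U}\,\sqrt{\minor{R}(U^2)}\,\sqrt{\minor{\cX\setminus R}(W^2)} .
\end{equation}

Let $\Lambda_R$ be the value of $\Lambda$ when $\bX=R$. Its rows are linearly independent, since $K_{q'}$ is invertible. By reversibility their Gram matrix has entries $U^2(x,y)/(t\mu(y))$, for $x,y\in R$. Cramer's rule then gives
\[
\cS(\Lambda_R)^2\,\minor{R}(U^2)=t\sum_{x\in R}\mu(x)\,\minor{R\setminus\{x\}}(U^2).
\]
Summing over $R$ and using \eqref{minors}, we get
\begin{equation}\label{sum}
\sum_{R\neq\emptyset}\cS(\Lambda_R)^2\,\minor{R}(U^2)
=t\sum_{B\subset\cX}\mu(\cX\setminus B)\,\minor{B}(U^2)\le t\det(\Id+U^2).
\end{equation}

Now multiply \eqref{key} by $\cS(\Lambda_R)$ and sum over $R$. By the Cauchy--Schwarz inequality, \eqref{sum} and \eqref{minors},
\begin{align*}
\bigl(\E_q[\cS(\Lambda)]\bigr)^2
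&\le t\,\Bigl(\frac{\det K_q}{\det U}\Bigr)^2\det(\Id+U^2)\det(\Id+W^2)\\
&=t\prod_{j=0}^{n-1}(1+u_j^2)\Bigl(\frac{p_j^2}{u_j^2}+(1-p_j)^2\Bigr)
=t\prod_{j=0}^{n-1}\Bigl(1+\Bigl(\frac{p_j}{u_j}-(1-p_j)u_j\Bigr)^2\Bigr).
\end{align*}
The factor $j=0$ equals $1+1/t$. For $j\ge1$ the squares in the last product add up to $T_n/t+tS_n-2V_n$, so the inequality $1+s\le e^s$ gives \eqref{sq}. To get \eqref{sqm}, choose $t=\sqrt{T_n/S_n}$ and $t=T_n$, and use $\cS(\Lambda)\ge0$. \qed

\section{Proof of Theorem~\ref{second}}\label{proof2}

Let $\Pi$ be the random kernel $\Pi(x,\cdot)=\mu_{A(x)}$, which averages functions over the trees. For a function $f$ on $\cX$ write
\[
\cE_1(f)=\frac12\sum_{y,z}c(y,z)\,|f(y)-f(z)|=\sum_{y,z}c(y,z)\,\bigl(f(y)-f(z)\bigr)_+ .
\]

\begin{lem}\label{poincare}
Every $f:\cX\to\mathbb R$ satisfies $\frac12\,\E_q\|f-\Pi f\|_1\le\cE_1(f)/q$.
\end{lem}

\begin{proof}
By \eqref{reroot}, $\Pi f(x)=\E_q[f(\rho_x)\mid\cA(\Phi)]$. Jensen's inequality and the triangle inequality along $\gamma_x$ give
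\begin{align*}
\E_q\|f-\Pi f\|_1&\le\sum_x\mu(x)\,\E_q|f(x)-f(\rho_x)|\\
&\le\sum_{y,z}|f(y)-f(z)|\sum_x\mu(x)\,\PP_q[(y,z)\in\gamma_x].
\end{align*}
By \eqref{graft}, the inner sum equals $c(y,z)\,\PP_q[\rho_y\ne\rho_z]/q$, which is at most $c(y,z)/q$.
\end{proof}

\begin{lem}\label{current}
The density $f_x(y)=K_{q'}(x,y)/\mu(y)$ satisfies $\cE_1(f_x)\le q'\,\E_{q'}|\gamma_x|$.
\end{lem}

\begin{proof}
Reversibility and Proposition~\ref{wilson} give $f_x(y)=K_{q'}(y,x)/\mu(x)=\PP_{q'}[\rho_y=x]/\mu(x)$. Hence, by \eqref{graft} with parameter $q'$,
\[
c(y,z)\bigl(f_x(y)-f_x(z)\bigr)_+\le\frac{c(y,z)}{\mu(x)}\,\PP_{q'}[\rho_y=x,\ \rho_z\ne x]=q'\,\PP_{q'}[(y,z)\in\gamma_x].
\]
It remains to sum over $y$ and $z$.
\end{proof}

We can now conclude. The definition of $\bP$ says that $\bP\Lambda=\Lambda K_{q'}\Pi$, and the measure $K_{q'}\Pi(x,\cdot)$ has density $\Pi f_x$ with respect to $\mu$. By convexity of $\dtv$,
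\[
\dtv\bigl(\Lambda K_{q'}(\bx,\cdot),\bP\Lambda(\bx,\cdot)\bigr)
\le\sum_{x\in A(\bx)}\nu_{\bx}(x)\,\frac12\|f_x-\Pi f_x\|_1
\le\sum_{x\in A(\bx)}\frac12\|f_x-\Pi f_x\|_1 .
\]
Call $\Delta$ the left-hand side in Theorem~\ref{second}. The blocks $A(\bx)$ partition $\cX$, so Lemmas~\ref{poincare} and~\ref{current} give
\[
\Delta\le\frac1q\sum_{x\in\cX}\cE_1(f_x)\le\frac{q'}{q}\sum_{x\in\cX}\E_{q'}|\gamma_x| .
\]
We also have $\Delta\le\E_q|\rho(\Phi)|$, because $\dtv\le1$. The theorem follows by writing $\Delta=\Delta^{1/p}\Delta^{1/p^*}$. \qed

\section{Proof of Theorem~\ref{third}}\label{proof3}

The matrix $MW_m$ annihilates the eigenvectors of $\cL$ with index $j\ge m$, so its row space has dimension at most $m$. The $m$ measures $\nu_{\bx}$ lie in this space and are linearly independent, hence they form a basis of it. The space is stable under $K_{q'}$, which commutes with $MW_m$. Therefore
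\[
\nu_{\bx}K_{q'}=\sum_{\by\in\bX}\bP_{q'}(\bx,\by)\,\nu_{\by}
\]
for unique real coefficients $\bP_{q'}(\bx,\by)$. Comparing total masses shows that their sum over $\by$ is one. As $q'\to0$, the left-hand side tends to
\[
\mu=\mu\,MW_m=\sum_{\by\in\bX}\mu\bigl(A(\by)\bigr)\,\nu_{\by}.
\]
The basis does not depend on $q'$, so $\bP_{q'}(\bx,\by)$ tends to $\mu(A(\by))>0$. All the coefficients are thus positive for small $q'$. \qed

\end{document}
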